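# Functional linear regression and Gaussian white noise: a necessary and sufficient condition for asymptotic equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider scalar responses that depend linearly on random functions, with Gaussian errors. We determine when this experiment is asymptotically equivalent, in Le Cam's sense, to the Gaussian inverse problem defined by the covariance operator. For independent curves with an arbitrary known distribution, and slopes in a ball of an arbitrary Hilbert space, equivalence holds if and only if a condition of Lindeberg type is satisfied. Under a standard fourth moment bound it holds for every covariance operator and on whole balls of $L^2$. No smoothness of the slope, no rate of decay of the eigenvalues and no link between the two are needed, and the curves may form a time series. For polynomially decaying eigenvalues we find the exact order of the Le Cam distance. Noisy discrete measurements of the curves are also considered. As an application, random design regression over a ball of the reproducing kernel Hilbert space of any continuous kernel on a compact metric space is asymptotically equivalent to white noise, for every design distribution.

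## 1. Introduction

When an outcome is to be explained by a whole curve, such as a spectrum or the daily record of a pollutant, the basic model is the functional linear regression
$$Y_i=\int_0^1\alpha(t)X_i(t)\,dt+\varepsilon_i,\qquad i=1,\dots,n. \tag{1.1}$$
The $X_i$ are distributed as a random function $X$ with $E\|X\|^2<\infty$. The errors are i.i.d. $N(0,\sigma^2)$ and independent of the curves. We write $\Gamma=E(X\otimes X)$, which is the covariance operator when $X$ is centered, and $(\lambda_j,\zeta_j)$ for its eigenelements.

Optimality theory for (1.1) has been built one loss function at a time. Cai and Hall [6] treat prediction at a fixed curve, Hall and Horowitz [11] estimation in $L^2$, and Comte and Johannes [8] adaptation in weighted norms. All of them link the regularity of $\alpha$ to $\Gamma$. Crambes, Kneip and Sarda [9] dispense with such a link for the prediction of a new response. If $\alpha$ has $m$ derivatives and $\sum_{j>k}\lambda_j=O(k^{-2q})$ with $2q\ge1$, then under their regularity conditions smoothing splines attain the rate $n^{-(2m+2q+1)/(2m+2q+2)}$. They stress that the other losses lead to different problems, which their results do not cover. Cai and Yuan [7] find the prediction rate for a given covariance and penalty. Pathak, Wainwright and Xiao [17] express the minimax risk for quadratic losses, up to a constant, through the law of the empirical design.

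Behind these results stands one idealized model, the Gaussian inverse problem
$$Z_j=\lambda_j^{1/2}\langle\alpha,\zeta_j\rangle+\sigma n^{-1/2}\xi_j,\qquad j=1,2,\dots, \tag{1.2}$$
with independent standard normal $\xi_j$. We ask when (1.1) and (1.2) are the same statistical problem, simultaneously for all bounded losses. This is asymptotic equivalence in the sense of Le Cam [14]. Meister [15] proved it for polynomially decaying eigenvalues and slopes whose coefficients $\langle\alpha,\zeta_j\rangle$ decay fast enough. That is a link condition of the kind avoided in [9].

The corresponding question for nonparametric regression goes back to Brown and Low [4]. For random designs, equivalence was proved by Brown, Cai, Low and Zhang [3] on an interval, by Reiß [20] for periodic Sobolev classes and uniform design on a cube, and by Kroll [13] on spheres. These proofs rely on particular bases. Equivalence fails when the smoothness is too low; see Efromovich and Samarov [10] and Brown and Zhang [5]. As far as we know, no necessary and sufficient condition on the design distribution has been available in either model.

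Section 2 introduces a framework containing both models, and Section 3 gives such a condition. Equivalence holds exactly when certain empirical Gram matrices, of growing dimension, are consistent in Frobenius norm. It follows that under a fourth moment bound, (1.1) and (1.2) are asymptotically equivalent over every bounded subset of $L^2$, whatever $\Gamma$ is. We also give matching upper and lower bounds for the Le Cam distance. Section 4 deals with noisy curves and Section 5 with nonparametric regression. The proofs are in Section 6.

As in the equivalence results just cited, $\sigma$ and the design distribution are part of the specification of the experiment, and the transformations between the experiments may use them. Lower bounds carried over from (1.2) remain valid when they are unknown.

## 2. The two experiments

Let $X$ take values in a standard Borel space and have law $P$. Let $H$ be a separable real Hilbert space and $u\mapsto f_u$ a nonzero bounded linear map from $H$ to $L^2(P)$. Put
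$$\|u\|_\Gamma^2=Ef_u(X)^2,\qquad \Theta=\{\alpha\in H:\|\alpha\|_H\le R\},\quad 0<R<\infty .$$
In (1.1), $f_u(X)=\int uX$ and $H$ is $L^2$ or a Sobolev space. A bounded intercept is included by adding a coordinate to $H$. In nonparametric regression, $H$ is a space of functions of $X$ and $f_u=u$.

In the regression experiment $\mathcal E_n$ one observes $(X_i,Y_i)_{i\le n}$, where
$$Y_i=f_\alpha(X_i)+\varepsilon_i,\qquad\alpha\in\Theta .$$
The $X_i$ are independent with law $P$ unless stated otherwise. In the white noise experiment $\mathcal G_n$ one observes
$$Z_j=E[f_\alpha(X)g_j(X)]+\sigma n^{-1/2}\xi_j,$$
where $(g_j)$ is an orthonormal basis of the closure of $\{f_u:u\in H\}$. For model (1.1) this is (1.2).

For experiments $\mathcal E=(P_\alpha)$ and $\mathcal F=(Q_\alpha)$, the deficiency is
$$\delta(\mathcal E,\mathcal F)=\inf_{\mathsf K}\sup_\alpha\mathrm{TV}(\mathsf KP_\alpha,Q_\alpha),$$
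the infimum being over Markov kernels. The Le Cam distance $\Delta$ is the larger of the two deficiencies. We write $\Delta_n=\Delta(\mathcal E_n,\mathcal G_n)$. For any loss with values in $[0,1]$, minimax risks and Bayes risks in the two experiments differ by at most $\Delta_n$. Passing to a subset of $\Theta$ can only decrease $\Delta_n$.

Our experiments are dominated and have standard Borel sample spaces. The minimax theorem for deficiencies (Le Cam [14], Chapter 2; Torgersen [22], Chapter 6) then gives
$$\delta(\mathcal E,\mathcal F)=\sup_\pi\delta_\pi(\mathcal E,\mathcal F),\qquad \delta_\pi(\mathcal E,\mathcal F)=\inf_{\mathsf K}\int\mathrm{TV}(\mathsf KP_\alpha,Q_\alpha)\,\pi(d\alpha), \tag{2.1}$$
where $\pi$ ranges over the priors with finite support.

We call $U=(u_1,\dots,u_k)\in H^k$ a *system* if $f_{u_1},\dots,f_{u_k}$ are orthonormal in $L^2(P)$. Its cost, score vector and empirical Gram matrix are
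$$c(U)=\sum_{j=1}^k\|u_j\|_H^2,\qquad x=(f_{u_j}(X))_{j\le k},\qquad \widehat\Sigma_n(U)=\frac1n\sum_{i=1}^nx_ix_i^\top,$$
where $x_i$ is the score vector of $X_i$. Thus $E\widehat\Sigma_n(U)=I$. A cost of order $n$ means that a perturbation of the size of the noise in all $k$ directions, $n^{-1/2}\sum_j\pm u_j$, typically has bounded norm.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm and $\preceq$ for the order of symmetric matrices. For $t>0$ define
$$M(U,t)=E\big[xx^\top1\{|x|^2>t\}\big],\qquad \ell(U,t)=t\,E\min\Big\{1,\frac{|x|^4}{t^2}\Big\}+\|M(U,t)\|_F^2,$$
and
$$\Lambda_n=\sup\{\ell(U,t):\ t\ge n,\ c(U)\le t\}. \tag{2.2}$$
The sequence $\Lambda_n$ is nonincreasing and does not involve $R$ or $\sigma$.

The matrix $M=M(U,t)$ satisfies $0\preceq M\preceq I$, so $\|M\|_F^2\le\operatorname{tr}M\le E|x|^4/t$. Also $k=\operatorname{tr}M+E|x|^21\{|x|^2\le t\}$. Using the Cauchy–Schwarz inequality for the second bound, we get
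$$\ell(U,t)\le\frac{2E|x|^4}{t},\qquad k\le(\sqrt k+\sqrt t)\,\ell(U,t)^{1/2}. \tag{2.3}$$

## 3. Theoretical results

### 3.1. A necessary and sufficient condition

The main theorem makes no assumption beyond the framework of Section 2.

**Theorem 1.** *The following statements are equivalent.*

(i) $\Delta_n\to0$.

(ii) $\Lambda_n\to0$.

(iii) *For every sequence of systems with $c(U_n)=O(n)$, $\|\widehat\Sigma_n(U_n)-I\|_F\to0$ in probability.*

*Moreover, there is a universal constant $C$ such that, for all $n\ge2$,*
$$\Delta_n\le C(1+R/\sigma)\,\Lambda_n^{1/2}. \tag{3.1}$$

In particular, equivalence for one radius and noise level implies equivalence for all.

Condition (ii) combines two requirements. The first concerns dimension. By (2.3), systems of cost at most $n$ must have $o(\sqrt n)$ elements. This is the source of the classical smoothness threshold $1/2$.

The second requirement is that information must not be carried by rare curves. For example, let $(\phi_j)$ be orthonormal in $H=L^2$, and let $X=\pm\phi_j$ with probability $2^{-j-1}$ for each sign. The system $U=(2^{j/2}\phi_j)$ has $c(U)=2^j$ and $\ell(U,2^j)=1$. Equivalence fails, although $X$ is bounded and the eigenvalues decay geometrically.

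### 3.2. Equivalence without smoothness

In the rest of Section 3 we assume that $f_u(X)=\langle u,\Phi\rangle_H$ for a random element $\Phi=\Phi(X)$ of $H$ with $E\|\Phi\|_H^2<\infty$. This always holds in (1.1). Let $\mu_1\ge\mu_2\ge\cdots$ be the positive eigenvalues of $E(\Phi\otimes\Phi)$, with eigenvectors $e_j$, and let $z_j=\mu_j^{-1/2}\langle\Phi,e_j\rangle_H$. Indices stop at the rank if it is finite. For $H=L^2$ we have $\Phi=X$ and $\mu_j=\lambda_j$, and the $z_j$ are the standardized principal component scores.

Our first sufficient condition allows dependent curves. It is a basis-free form of the variance condition (A.4) of [9].

**(A.1)** The sequence $(X_i)$ is stationary and, for all $n$ and all $u,v\in H$,
$$\operatorname{Var}\Big(\frac1n\sum_{i=1}^nf_u(X_i)f_v(X_i)\Big)\le\frac Ln\|u\|_\Gamma^2\|v\|_\Gamma^2 .$$

For independent curves, (A.1) follows from the moment bound
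$$Ef_u(X)^4\le L\|u\|_\Gamma^4,\qquad u\in H, \tag{3.2}$$
which is the assumption used in [7] and holds for Gaussian curves with $L=3$. With another constant, (A.1) also follows from (3.2) for stationary sequences with summable maximal correlation coefficients.

**Theorem 2.** *Under (A.1), for all $n\ge2$ and $J\ge1$,*
$$\Delta_n^2\le CL\Big(\frac{J^2}{n}+\frac{R^2}{\sigma^2}\sup_{j>J}j\mu_j\Big),$$
*where $C$ is universal. In particular, $\Delta_n\to0$.*

For independent curves, (3.2) can be dispensed with in two situations.

**Theorem 3.** *Let the $X_i$ be i.i.d. Then $\Delta_n\to0$ under either of the following conditions:*

(a) *$\sup_jEz_j^4<\infty$ and $\sum_{j>J}\mu_j=o(1/J)$;*

(b) *$\Phi$ lies almost surely in a compact subset of $H$.*

**Corollary 1.** *Models (1.1) and (1.2) are asymptotically equivalent*

1. *over every bounded subset of $L^2$, if (A.1) holds;*
2. *over every bounded subset of $L^2$, if the curves are i.i.d., their standardized scores have bounded fourth moments and $\sum_{j>k}\lambda_j=O(k^{-2q})$ with $2q>1$;*
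3. *over every compact subset of $L^2$, if the curves are i.i.d. and $\|X\|$ is bounded.*

The second case contains the assumptions of [9] for independent curves and $2q>1$. The example in Section 3.1 shows that "compact" cannot be replaced by "bounded" in the third.

Smoothness is unnecessary in the first case because $E\|X\|^2<\infty$ already forces $j\lambda_j\to0$. This puts the model on the good side of the dimension threshold.

The three losses compared in [9] are therefore three losses in one Gaussian experiment. For any of them, and any threshold, the minimax probability that the error exceeds the threshold is the same in (1.1) and (1.2), up to $o(1)$. The same is true of the error probabilities of tests. For prediction, the coordinates $\vartheta_j=\mu_j^{1/2}\langle\alpha,e_j\rangle_H$ turn $\mathcal G_n$ into the problem of Pinsker [18] on the ellipsoid $\sum\vartheta_j^2/\mu_j\le R^2$.

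### 3.3. Exact order of the Le Cam distance

Put $K_J=\sum_{j\le J}z_j^2$. The next condition holds under (3.2), and also when $K_J\le LJ$ almost surely.

**(A.2)** $E[K_Jf_u(X)^2]\le LJ\|u\|_\Gamma^2$ for all $J$ and all $u\in H$.

**Theorem 4.** *Let the $X_i$ be i.i.d., assume (A.2), and let $\mu_j\asymp j^{-\gamma}$ with $\gamma>1$. Then, as $n\to\infty$,*
$$\Delta_n\asymp n^{-(\gamma-1)/(2\gamma+2)} .$$
*The upper bound needs only $\mu_j=O(j^{-\gamma})$.*

Consider the setting of [9], where $H$ is the Sobolev space of order $m$ and $\lambda_j=O(j^{-2q-1})$. The $\mu_j$ are the squared singular values of the product of $\Gamma^{1/2}$ and the embedding $H\to L^2$. Hence $\mu_j=O(j^{-2m-2q-1})$, and under (3.2)
$$\Delta_n=O\big(n^{-(m+q)/(2m+2q+2)}\big),$$
whatever the eigenfunctions are. This order is exact whenever the bound on $\mu_j$ is.

## 4. Case of noisy discretized curves

Suppose that the i.i.d. curves are continuous and are observed only through
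$$W_{ij}=X_i(t_j)+\delta_{ij},\qquad t_j=(j-1/2)/p,\quad j=1,\dots,p.$$
The $\delta_{ij}$ are i.i.d. with a known centered law of variance $\sigma_\delta^2$, and are independent of everything else. Let $\mathcal E_{n,p}$ be the experiment of observing all $W_{ij}$ and $Y_i$, with $H=L^2$.

**Proposition 1.** *If $E(X(t)-X(s))^2\le C_0|t-s|^{2\kappa}$ for some $\kappa>0$, then*
$$\Delta(\mathcal E_{n,p},\mathcal G_n)\le\Delta_n+\frac R\sigma\big\{n(C_0p^{-2\kappa}+\sigma_\delta^2p^{-1})\big\}^{1/2}.$$
*If $X$ is Brownian motion and the $\delta_{ij}$ are normal with $\sigma_\delta>0$, then $\Delta(\mathcal E_{n,p},\mathcal G_n)\to0$ if and only if $p/n\to\infty$.*

Far fewer points can suffice to preserve one rate of convergence over a class of smooth slopes; see [9] and Yan and Yao [24].

## 5. Application to nonparametric regression

Now let $Y_i=\alpha(X_i)+\varepsilon_i$. If $P$ has a Lebesgue density $g$, then $\mathcal G_n$ is the observation of $\alpha\sqrt g$ in Gaussian white noise of level $\sigma n^{-1/2}$.

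**Theorem 5.** (a) *Let $H$ be the reproducing kernel Hilbert space of a continuous kernel on a compact metric space. Then $\Delta_n\to0$ for every design distribution $P$.*

(b) *Let $H$ be the Sobolev space of order $s>0$ on $[0,1]^d$, and let $P$ have a density bounded away from zero and infinity. Then $\Delta_n\to0$ if and only if $s>d/2$. In that case*
$$\Delta_n\asymp n^{-(2s-d)/(4s+2d)}.$$

Part (a) covers Sobolev balls of order $s>d/2$ on a cube or a compact $d$-dimensional manifold. It therefore covers Hölder balls of order $s>d/2$ as well. The design density may vanish, be unbounded or fail to exist.

For periodic classes and uniform design, the upper bound in (b) is due to Reiß [20]. The matching lower bound appears to be new. For density estimation, sharp bounds on Le Cam distances were obtained by Ray and Schmidt-Hieber [19].

## 6. Proof of the results

The letters $c$ and $C$ denote positive constants that may change from line to line. In Lemmas 2 and 3 and in Section 6.2 they are universal.

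### 6.1. Comparison of the experiments under a prior

We rotate the vector of responses, as do Reiß [20] and Meister [15], and we localize by sample splitting, following Nussbaum [16]. The difference is that (2.1) lets us choose the rotation optimally for each prior, so that no fixed basis is needed.

For $S=\operatorname{diag}(s_1,\dots,s_k)$ with $s_j>0$, and a symmetric matrix $D$, put
$$\|D\|_S^2=\sum_{j,l}\min(s_j,s_l)D_{jl}^2 .$$
The first lemma is a form of the inequality between the Bures distance and the Bures $\chi^2$-divergence, known in quantum information theory (see Bădescu, O'Donnell and Wright [2]).

**Lemma 1.** *For every $N\times k$ matrix $B$ with $N\ge k$, there is an $N\times k$ matrix $O$ with $O^\top O=I$ and*
$$\|(B-O)S^{1/2}\|_F^2\le2\|B^\top B-I\|_S^2 .$$

*Proof.* Let $Q=S^{1/2}B^\top BS^{1/2}$ and $T=S^{-1/2}(S^{1/2}QS^{1/2})^{1/2}S^{-1/2}\succeq0$. Then $TST=Q$, so $BS^{1/2}$ and $S^{1/2}T$ have the same Gram matrix. Hence $BS^{1/2}=OS^{1/2}T$ for some $O$ with $O^\top O=I$. The quantity to be bounded is $r^2=\operatorname{tr}S(T-I)^2$.

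The symmetric matrix $V=(T-I)(T+I)^{-1}$ satisfies
$$\operatorname{tr}V(Q-S)=\operatorname{tr}SV(T^2-I)=r^2,\qquad \sum_{j,l}\frac{s_j+s_l}2V_{jl}^2=\operatorname{tr}SV^2\le r^2 .$$
By the Cauchy–Schwarz inequality,
$$r^2\le\sum_{j,l}\frac{2(Q-S)_{jl}^2}{s_j+s_l}=\sum_{j,l}\frac{2s_js_l}{s_j+s_l}(B^\top B-I)_{jl}^2\le2\|B^\top B-I\|_S^2.\qquad\square$$

The admissible pairs $(B,O)$ form a closed set with compact sections, so $O$ can be chosen measurably in $B$.

Split the sample into its first $n_1=\lfloor n/2\rfloor$ and last $n_2=n-n_1$ observations. Both sizes are at least $n/3$. Given a system, let $\widehat\Sigma^{(1)},\widehat\Sigma^{(2)}$ be its Gram matrices in the two parts.

**Lemma 2.** *Let $\sigma=1$ and $n\ge2$, and let the $X_i$ have any joint law with marginals $P$. For every finitely supported prior $\pi$ on $\Theta$ there are a system $U$ and numbers $1\ge s_1\ge\dots\ge s_k>0$ such that*
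$$\sum_js_j\|u_j\|_H^2\le nR^2 \tag{6.1}$$
*and*
$$\max\{\delta_\pi(\mathcal E_n,\mathcal G_n),\delta_\pi(\mathcal G_n,\mathcal E_n)\}\le C\sum_{r=1}^2E\min\{1,\|\widehat\Sigma^{(r)}-I\|_S\}. \tag{6.2}$$

*Proof. Coordinates.* Projecting $\alpha$ on the orthogonal complement of $\{u:f_u=0\}$ changes neither experiment and does not increase its norm. We may thus assume that $\|\cdot\|_\Gamma$ is a norm on the span of the support of $\pi$. If the span is $\{0\}$, the left side of (6.2) vanishes.

Otherwise choose a system spanning it and write $\alpha=\sum\theta_ju_j$. After a rotation of the system,
$$\Omega=E_\pi\theta\theta^\top=\operatorname{diag}(\nu_1,\dots,\nu_k),\qquad\nu_1\ge\dots\ge\nu_k>0.$$
Put $S=n(\Omega^{-1}+nI)^{-1}$. Then $s_j\le\min(1,n\nu_j)$. Since $\sum\nu_j\|u_j\|_H^2=E_\pi\|\alpha\|_H^2$, (6.1) holds.

The design is independent of $\theta$, and it can be simulated in $\mathcal G_n$. It therefore suffices to construct kernels for each fixed design and to average their errors. If $\|\widehat\Sigma^{(r)}-I\|_S>1/6$ for some $r$, we use arbitrary kernels. Assume from now on that this is not the case.

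Let $A_r$ be the matrix whose rows are the score vectors of part $r$, followed by $k$ rows of zeros. Let $\mathcal R_r$ and $\mathcal N_r$ be the experiments of observing $A_r\theta$ and $\sqrt{n_r}\,\theta$, respectively, in standard Gaussian noise. By sufficiency, the regression experiment given the design is equivalent to $\mathcal R_1\otimes\mathcal R_2$, and $\mathcal G_n$ is equivalent to $\mathcal N_1\otimes\mathcal N_2$.

*Pilot estimators.* If $y$ is $A\theta$ plus standard Gaussian noise, the estimator $\hat\theta=(\Omega^{-1}+A^\top A)^{-1}A^\top y$ satisfies
$$E(\theta-\hat\theta)(\theta-\hat\theta)^\top=(\Omega^{-1}+A^\top A)^{-1},$$
where the expectation includes $\theta\sim\pi$. We have $\Omega^{-1}+n_rI\succeq(n/3)S^{-1}$. Since $s_js_l\le\min(s_j,s_l)$, we also have $\|S^{1/2}(\widehat\Sigma^{(r)}-I)S^{1/2}\|_F\le1/6$, and so $n_r(\widehat\Sigma^{(r)}-I)\succeq-(n/6)S^{-1}$. Each of the four experiments therefore provides an estimator with
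$$E(\theta-\hat\theta)(\theta-\hat\theta)^\top\preceq6S/n. \tag{6.3}$$

*Replacement.* Suppose that $\hat\theta$ is computed from the factor of the product experiment other than $\mathcal R_r$. Apply Lemma 1 to $B=A_r/\sqrt{n_r}$, and change the mean of the observation $y$ in $\mathcal R_r$ from $A_r\theta$ to
$$A_r\hat\theta+\sqrt{n_r}\,O(\theta-\hat\theta).$$
We have $\mathrm{TV}(N(a,I),N(b,I))\le|a-b|/2$. By (6.3), the $\pi$-average change in total variation is at most
$$\tfrac12\sqrt{n_r}\,E|(B-O)(\theta-\hat\theta)|\le\tfrac12\sqrt6\,\|(B-O)S^{1/2}\|_F\le\sqrt3\,\|\widehat\Sigma^{(r)}-I\|_S .$$
After the change, conditionally on the other factor, the statistic $O^\top(y-A_r\hat\theta)+\sqrt{n_r}\,\hat\theta$ is sufficient and has law $N(\sqrt{n_r}\,\theta,I)$. The changed product is thus exactly equivalent to the product with $\mathcal N_r$ in place of $\mathcal R_r$.

We use this step to pass from $\mathcal R_1\otimes\mathcal R_2$ to $\mathcal R_1\otimes\mathcal N_2$, and then to $\mathcal N_1\otimes\mathcal N_2$. The triangle inequality for $\delta_\pi$ gives (6.2). $\square$

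### 6.2. Proof of Theorem 1: the upper bound

We prove (3.1), which shows that (ii) implies (i). Rescaling the responses and the parameter, we take $\sigma=1$ and replace $R$ by $R/\sigma$. We may assume $\Lambda:=\Lambda_n\le1$. Fix $\pi$, and take $U$ and $S$ from Lemma 2.

For $a=0,1,\dots$, let $U_a$ be the subsystem of those $u_j$ with $4^{-a-1}<s_j\le4^{-a}$. Empty subsystems are omitted. Let $x_{[a]}$ be the score vector of $U_a$, and put
$$t_a=c(U_a)+2^an,\qquad\beta_a=4^{-a}t_a/n .$$
By (6.1), $\sum_a\beta_a\le4R^2+2$. By (2.2), $\ell(U_a,t_a)\le\Lambda$. For the events $F_a=\{|x_{[a]}|^2>t_a\}$ and $F=\bigcup_aF_a$, this gives
$$P(F)\le\sum_a\frac\Lambda{t_a}\le\frac{2\Lambda}n,\qquad E|x_{[a]}|^41_{F_a^c}\le\Lambda t_a. \tag{6.4}$$

Let $\widetilde\Sigma$ be $\widehat\Sigma^{(r)}$ with the terms for which $X_i\in F$ set to zero. The two matrices differ with probability at most $2\Lambda$. The mean of $\widetilde\Sigma$ is $I-M$, where $M=E[xx^\top1_F]$.

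We bound bias and variance block by block. Splitting $F$ into $F_a$ and $F\setminus F_a$ and using (6.4),
$$\|M_{aa}\|_F\le\Lambda^{1/2}+\{\Lambda t_aP(F)\}^{1/2}\le3(\Lambda t_a/n)^{1/2}.$$
Since $M\succeq0$, its blocks satisfy
$$\|M_{ab}\|_F^2\le\|M_{aa}\|_F\|M_{bb}\|_F\le9\Lambda\sqrt{t_at_b}/n.$$
The variances of the entries of $\widetilde\Sigma_{ab}$ sum to at most
$$n_r^{-1}E|x_{[a]}|^2|x_{[b]}|^21_{F^c}\le3\Lambda\sqrt{t_at_b}/n .$$
On block $(a,b)$ the weights in $\|\cdot\|_S^2$ are at most $4^{-\max(a,b)}$. Therefore
$$E\|\widetilde\Sigma-I\|_S^2\le12\Lambda\sum_{a,b}2^{-|a-b|}\sqrt{\beta_a\beta_b}\le36\Lambda\sum_a\beta_a\le36(4R^2+2)\Lambda .$$
The right side of (6.2) is thus at most $C(1+R)\Lambda^{1/2}$, uniformly in $\pi$. By (2.1), this proves (3.1).

### 6.3. Proof of Theorem 1: the remaining implications

A statistician who sees the design knows the directions in which the sample happens to be more informative than average. We construct a bounded decision problem that rewards this knowledge.

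Fix a system $U$ with $k$ elements and put $D=\widehat\Sigma_n(U)-I$. For $0<\eta\le1/2$, consider the prior
$$\alpha=\sigma n^{-1/2}\sum_j\theta_ju_j,\qquad\theta\sim N\Big(0,\frac\eta{1-\eta}I\Big),$$
with both experiments extended to all $\alpha\in H$. Let $\rho$ be the prior probability that $\alpha\notin\Theta$. By Jensen's inequality, the Gaussian vector $\alpha$ satisfies $E\exp\{\|\alpha\|_H^2/(4E\|\alpha\|_H^2)\}\le\sqrt2$. Hence
$$\rho\le2\exp\Big\{-\frac{nR^2}{8\sigma^2\eta\,c(U)}\Big\}. \tag{6.5}$$
The posterior law of $\theta/\sqrt\eta$ is normal, with covariance $I$ in $\mathcal G_n$ and $(I+\eta D)^{-1}$ in $\mathcal E_n$.

Let $\varphi(y)=1/(1+e^y)$ and $\xi\sim N(0,I_k)$. For $B\succeq0$ with $\|B\|_F\le1$, define
$$g_B(z)=\varphi(z^\top Bz-\operatorname{tr}B)-E\varphi(\xi^\top B\xi-\operatorname{tr}B),\qquad G(B,D)=E_\xi\,g_B\big((I+\eta D)^{-1/2}\xi\big).$$
A decision is a pair $(a,B)$ with $a\in\mathbb R^k$, and it earns $g_B(\theta/\sqrt\eta-a)\in[-1,1]$.

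The upper level sets of $g_B$ are symmetric and convex. By Anderson's inequality [1], a centered Gaussian measure of such a set does not increase under translation. The best $a$ is therefore the posterior mean. The resulting posterior gain is $0$ in $\mathcal G_n$ and $G(B,D)$ in $\mathcal E_n$.

Transferring a rule from one experiment to the other costs at most $2\Delta_n+2\rho$ in expected gain. Consequently,
$$EG(B(D),D)\le2\Delta_n+2\rho\quad\text{for every measurable choice }B(D), \tag{6.6}$$
$$EG(B,D)\ge-2\Delta_n-2\rho\quad\text{for every fixed }B. \tag{6.7}$$
We write $D_+$ for the positive part of a symmetric matrix.

**Lemma 3.** *The following hold for all symmetric $D\succeq-I$ and $0<\eta\le1/2$.*

(a) *There is a measurable choice $B(D)$ with $G(B(D),D)\ge c\eta\min\{1,\|D_+\|_F\}$.*

(b) *For each $B$ there is a matrix $\Xi_B\succeq cB$, not depending on $D$, with*
$$|G(B,D)-\eta\operatorname{tr}(\Xi_BD)|\le C\eta^2\|D\|_F^2 .$$

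*Proof.* Put $Q=\xi^\top B\xi-\operatorname{tr}B$. It is centered with variance at most $2$, so $P(|Q|>7)\le2/49$.

(a) Let $V=\eta D_+(I+\eta D_+)^{-1}$ and $B=V/\|V\|_F$, with $B=0$ if $V=0$. Then
$$G(B,D)=E[\varphi(Q-T)-\varphi(Q)],\qquad T=\xi^\top BV\xi\ge0.$$
We have $ET=\|V\|_F$ and $ET^2\le3\|V\|_F^2$. By the Paley–Zygmund inequality, $P(T\ge\|V\|_F/2)\ge1/12$. With probability at least $1/25$, this event occurs together with $|Q|\le7$. Since $\varphi$ is decreasing, with derivative bounded away from zero on compact sets, $G(B,D)\ge c\min\{1,\|V\|_F\}$. Finally, $\|V\|_F\ge\eta\|D_+\|_F/(1+\eta\|D_+\|_F)$.

(b) Let $F=(I+\eta D)^{-1/2}$ and
$$N=FBF-B=(F-I)B+B(F-I)+(F-I)B(F-I).$$
The eigenvalues of $\eta D$ are at least $-1/2$. Hence $F\preceq\sqrt2I$, $\|F-I\|_F\le C\eta\|D\|_F$ and $\|F-I+\eta D/2\|_F\le C\eta^2\|D\|_F^2$. In the trace norm $\|\cdot\|_1$ it follows that
$$\|N\|_1\le C\eta\|D\|_F,\qquad\|N+\eta(DB+BD)/2\|_1\le C\eta^2\|D\|_F^2 .$$
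Every symmetric matrix $A$ satisfies $E(\xi^\top A\xi)^2\le3\|A\|_1^2$. As $\varphi'$ and $\varphi''$ are bounded, Taylor's formula gives
$$G(B,D)=E[\varphi(Q+\xi^\top N\xi)-\varphi(Q)]=\eta\,E\big[|\varphi'(Q)|\,\xi^\top DB\xi\big]+O(\eta^2\|D\|_F^2).$$
In an eigenbasis of $B$, the matrix $E[|\varphi'(Q)|\xi\xi^\top]$ is diagonal, by symmetry under sign changes. Its diagonal entries are at least $c$, because $P(|Q|\le7,|\xi_j|\ge1)\ge1/4$. Take $\Xi_B=B\,E[|\varphi'(Q)|\xi\xi^\top]$. $\square$

Part (a) detects only the positive part of $D$. The next lemma shows that the positive part carries about half of the fluctuation or more. For a truncation level $t$, put
$$b_i=\frac1nx_ix_i^\top1\{|x_i|^2\le t\},\qquad D_0=\sum_{i=1}^n(b_i-Eb_i),\qquad v=\frac1nE|x|^41\{|x|^2\le t\}.$$
With $M=M(U,t)$, let $D'=D_0-M=\sum b_i-I$. Then $-I\preceq D'\preceq D$, and $D'=D$ unless some $|x_i|^2$ exceeds $t$.

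We use a theorem of Heinävaara [12]. *If $f$ is smooth with $f'''\ge0$, $A$ is symmetric and $b\succeq0$, then $y\mapsto\operatorname{tr}f(A+yb)$ has a nonnegative third derivative.*

**Lemma 4.** *We have $v-k/n\le E\|D_0\|_F^2\le v$, and*
$$E\|D_0\|_F^4\le3v^2+4(t/n)^2v,\qquad 2E\|(D_0)_+\|_F^2\ge v-6k^{3/2}/n .$$

*Proof.* Write $b=b_1$ and $\bar b=Eb$. Then
$$nE\|b\|_F^2=v,\qquad\|b\|_F\le t/n,\qquad\|\bar b\|_F\le\sqrt k/n,\qquad E\|b\|_F\le k/n.$$
The bounds on the second and fourth moments follow by expanding the sum of independent centered terms.

The function $h(A)=\|A_+\|_F^2$ is the squared distance to the cone of negative semidefinite matrices. It is convex, and its gradient $2A_+$ is $2$-Lipschitz. Apply Heinävaara's theorem to convolutions of $y\mapsto y_+^2$ with smooth probability kernels, and pass to the limit. This shows that $y\mapsto h(A+yb)$ has a convex derivative. Hence
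$$h(A+b)-h(A-b)\ge2\langle\nabla h(A),b\rangle .$$
Convexity and the Lipschitz property give
$$h(A+b-\bar b)\ge h(A+b)-\langle\nabla h(A),\bar b\rangle-2\|b\|_F\|\bar b\|_F,$$
$$h(A-b+\bar b)\le h(A-b)+\langle\nabla h(A),\bar b\rangle+2\|b\|_F\|\bar b\|_F+\|\bar b\|_F^2 .$$
When we subtract and take expectations, the gradient terms cancel. So for every fixed symmetric $A$,
$$Eh\big(A+(b-\bar b)\big)\ge Eh\big(A-(b-\bar b)\big)-5k^{3/2}/n^2 .$$
Changing the signs of the $n$ independent summands of $D_0$ one at a time yields $Eh(D_0)\ge Eh(-D_0)-5k^{3/2}/n$. Since $h(D_0)+h(-D_0)=\|D_0\|_F^2$, the last assertion follows. $\square$

*Proof that (ii) implies (iii).* Take $t=\max\{n,c(U_n)\}=O(n)$. Then $P(D\ne D')\le\Lambda_n$ and $E\|D'\|_F^2\le v+\|M\|_F^2\le(t/n+1)\Lambda_n\to0$.

*A sequence on which (ii) fails.* Suppose that (ii) is false. Then there is $\ell_0\in(0,1)$ such that $\ell(U,t)>\ell_0$ for pairs with $c(U)\le t$ and $t$ arbitrarily large. For fixed $U$, $\ell(U,t)\to0$ as $t\to\infty$, by dominated convergence. Doubling $t$ repeatedly, we may therefore assume also that $\ell(U,2t)\le1$.

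The first term of $\ell(U,t)$ is then at most $2$, and
$$\|M(U,t)\|_F\le\|M(U,2t)\|_F+2tP(|x|^2>t)\le5 .$$
We obtain a sequence of pairs $(U,t)$ with
$$t\to\infty,\qquad c(U)\le t,\qquad\ell_0<\ell(U,t)\le27 .$$
Put $n=\lfloor t/2\rfloor$, and pass to a subsequence on which $n$ is strictly increasing. Along it, $v$ and $\|M\|_F$ are bounded, and $k=O(\sqrt n)$ by (2.3). By Lemma 4, $E\|D_0\|_F^4$ and $E\|D'\|_F^4$ are bounded. Note that
$$\ell(U,t)=tP(|x|^2>t)+nv/t+\|M\|_F^2. \tag{6.8}$$
If some $|x_i|^2$ exceeds $t\ge2n$, then $D$ has an eigenvalue larger than $1$. Therefore
$$\|D_+\|_F\to0\text{ in probability}\quad\Longrightarrow\quad tP(|x|^2>t)\to0\ \text{ and }\ P(D\ne D')\to0. \tag{6.9}$$

*Proof that (iii) implies (ii).* Assume (iii) and take the sequence above. By (6.9), $\|D'\|_F\to0$ in probability. Its fourth moments are bounded, so $E\|D'\|_F^2\to0$. But $E\|D'\|_F^2\ge\|M\|_F^2+v-k/n$. All three terms in (6.8) tend to zero, a contradiction.

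*Proof that (i) implies (ii).* Assume (i) and take the same sequence. Eventually $c(U)\le3n$, so (6.5) gives $\rho\le2e^{-c/\eta}$. By (6.6) and Lemma 3(a),
$$\limsup E\min\{1,\|D_+\|_F\}\le C\eta^{-1}e^{-c/\eta}.$$
Letting $\eta\to0$ shows that $\|D_+\|_F\to0$ in probability. Hence (6.9) applies.

Next, when $M\neq0$, use (6.7) with $B=M/\|M\|_F$. By (6.9), we may replace $D$ by $D'$ at a cost of $o(1)$. Since $ED'=-M$ and $\operatorname{tr}(\Xi_BM)\ge c\|M\|_F$, Lemma 3(b) gives
$$-4e^{-c/\eta}-o(1)\le EG(B,D')\le-c\eta\|M\|_F+C\eta^2 .$$
Divide by $\eta$, pass to the limit along the sequence, and let $\eta\to0$. This shows that $\|M\|_F\to0$.

It follows that $\|(D_0)_+\|_F\le\|D'_+\|_F+\|M\|_F$ tends to zero in probability, and hence in mean square. Since $k^{3/2}/n\to0$, Lemma 4 gives $v\to0$. Again all terms in (6.8) tend to zero, a contradiction. The proof of Theorem 1 is complete.

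### 6.4. Proof of Theorem 2

Take $\sigma=1$ and apply Lemma 2. By (A.1) and stationarity,
$$E\|\widehat\Sigma^{(r)}-I\|_S^2\le\frac{3L}n\sum_{j,l}\min(s_j,s_l)\le\frac{6L}n\sum_jjs_j .$$
For each $l\le k$, the sum $\sum_{j\le l}\|u_j\|_H^2$ is the trace of the inverse of the compression of $E(\Phi\otimes\Phi)$ to the span of $u_1,\dots,u_l$. By the min–max principle it is at least $\sum_{j\le l}1/\mu_j$.

The $s_j$ are nonincreasing, so summation by parts and (6.1) give $\sum_js_j/\mu_j\le nR^2$. Hence
$$\sum_jjs_j\le J^2+nR^2\sup_{j>J}j\mu_j .$$
The bound follows from (6.2) and (2.1). The sequence $(\mu_j)$ is nonincreasing and summable, so $j\mu_j\to0$. Letting first $n$ and then $J$ tend to infinity shows that $\Delta_n\to0$.

### 6.5. Proof of Theorem 3 and Corollary 1

We bound $E|x|^4$ in terms of $c(U)$. Such bounds are inequalities of Lieb–Thirring type, and the splitting used here is in the spirit of Rumin [21].

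Let $\Phi_J=\sum_{j>J}\mu_j^{1/2}z_je_j$ and
$$\omega_J=\sup_{\|u\|_\Gamma=1}E\big[\|\Phi_J\|_H^2f_u(X)^2\big].$$
A rotation of a system changes neither $|x|$ nor $c(U)$, so we may take the $u_j$ orthogonal in $H$. For each value of $X$, the element $w=\sum_jf_{u_j}(X)u_j$ satisfies
$$\langle w,\Phi\rangle_H=|x|^2,\qquad\sum_j\mu_j\langle w,e_j\rangle_H^2=|x|^2,\qquad\|w\|_H^2=\sum_j\|u_j\|_H^2f_{u_j}(X)^2 .$$
Splitting $\Phi$ after its first $J$ components gives, almost surely,
$$|x|^2\le|x|K_J^{1/2}+\|w\|_H\|\Phi_J\|_H. \tag{6.10}$$

(a) Since $\|w\|_H^2\le c(U)|x|^2$, (6.10) gives $|x|\le K_J^{1/2}+c(U)^{1/2}\|\Phi_J\|_H$. If $c(U)\le t$, then (2.3) and Minkowski's inequality yield
$$\ell(U,t)\le C\Big\{\frac{J^2}t+t\Big(\sum_{j>J}\mu_j\Big)^2\Big\}.$$
Taking $J=\lceil a\sqrt t\rceil$ gives $\limsup\Lambda_n\le Ca^2$ for every $a>0$. Theorem 1 applies.

(b) By (6.10), $|x|^2\le K_J+2\|w\|_H\|\Phi_J\|_H$. Hence $E|x|^4\le2EK_J^2+8\omega_Jc(U)$, and by (2.3)
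$$\Lambda_n\le\frac{4EK_J^2}n+16\,\omega_J\qquad\text{for every }J. \tag{6.11}$$
This inequality does not use compactness. Under (b), $\Phi$ lies almost surely in a compact subset of the closed span of the $e_j$. On that set $K_J$ is bounded for each $J$, and $\|\Phi_J\|_H\to0$ uniformly. So $\omega_J\to0$ and $\Lambda_n\to0$.

Parts 1 and 2 of Corollary 1 are Theorems 2 and 3(a) with $H=L^2$. For part 3, fix an orthonormal basis $(\phi_j)$ of $L^2$. The tails of the expansions tend to zero uniformly on a compact set. The set is therefore bounded in a norm $\|\alpha\|_H^2=\sum a_j\langle\alpha,\phi_j\rangle^2$ with $1\le a_j\to\infty$. The coordinates of $\Phi$ in the orthonormal basis $(a_j^{-1/2}\phi_j)$ of $H$ are $a_j^{-1/2}\langle X,\phi_j\rangle$. If $\|X\|$ is bounded, $\Phi$ lies in a compact set, and Theorem 3(b) applies.

### 6.6. Proof of Theorem 4

*Upper bound.* By (A.2), $EK_J^2\le LJ^2$. Also $\|\Phi_J\|_H^2\le\sum_{a\ge0}\mu_{2^aJ}K_{2^{a+1}J}$, so $\omega_J\le CJ^{1-\gamma}$. Use (6.11) with $J\asymp n^{1/(\gamma+1)}$, and then (3.1).

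*Lower bound.* Let $k$ be the largest integer with $k/\mu_k\le nR^2/(2\sigma^2)$. Then $k\asymp n^{1/(\gamma+1)}$, and $r=k/\sqrt n\to0$ has the order claimed for $\Delta_n$.

Use the construction of Section 6.3 with $u_j=\mu_j^{-1/2}e_j$, $j\le k$, and $\eta=1/2$. Then $\|\alpha\|_H^2\le R^2|\theta|^2/(2k)$, so $\rho\le P(\chi_k^2>2k)\le e^{-ck}$.

We have $E|x|^4\le Lk^2$. Truncating at $t=10Lk\sqrt n$ gives, for large $n$,
$$\|M\|_F\le\operatorname{tr}M\le r/10,\qquad r^2/2\le(k-\operatorname{tr}M)^2/n\le v\le Lr^2 .$$
As $k\to\infty$, Lemma 4 shows that $E\|(D_0)_+\|_F^2\ge r^2/5$ for large $n$, and that $E\|D_0\|_F^4\le Cr^4$. By the Paley–Zygmund inequality, $\|(D_0)_+\|_F^2\ge r^2/10$ with probability at least $c$.

The map $A\mapsto\|A_+\|_F$ is monotone and $1$-Lipschitz, and $D\succeq D_0-M$. On the event just described,
$$\|D_+\|_F\ge r/\sqrt{10}-r/10\ge r/5 .$$
By (6.6) and Lemma 3(a), $\Delta_n\ge cr-e^{-ck}$, which proves the lower bound.

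### 6.7. Proof of Proposition 1

Let $\widetilde X_i$ be the step function equal to $W_{ij}$ on the $j$th cell of the grid. For $\|\alpha\|\le R$,
$$E\langle\alpha,\widetilde X_i-X_i\rangle^2\le R^2(C_0p^{-2\kappa}+\sigma_\delta^2/p)=:a^2 .$$
Observing $(X_i,W_i,Y_i)_{i\le n}$ is equivalent to $\mathcal E_n$. Changing the conditional mean of each $Y_i$ to $\langle\alpha,\widetilde X_i\rangle$ changes the joint law by at most $\sqrt n\,a/(2\sigma)$ in total variation. After the change, $(W_i,Y_i)_{i\le n}$ is sufficient, and its law is within the same distance of its law in $\mathcal E_{n,p}$. This proves the inequality.

For Brownian motion, $\kappa=1/2$ and Theorem 2 applies, so $p/n\to\infty$ is sufficient. Conversely, let $p\le Cn$ along a subsequence. Take $j=\lceil\sqrt n\rceil$, so that $\lambda_j\asymp1/n$, and compare the parameters $0$ and $\alpha=R\zeta_j$.

Given $W_i$, the variable $\langle\alpha,X_i\rangle$ is normal with a constant variance $v_n\le R^2\lambda_j$. Its conditional mean has law $N(0,R^2\lambda_j-v_n)$. Conditioning in addition on all other principal component scores, and using $|\zeta_j|\le\sqrt2$, we get
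$$v_n\ge\frac{R^2\lambda_j}{1+2p\lambda_j/\sigma_\delta^2}\ge\frac cn .$$
In $\mathcal E_{n,p}$, the Hellinger affinity between the two parameters is
$$\Big(1-\frac{R^2\lambda_j-v_n}{8\sigma^2}+O(n^{-2})\Big)^n .$$
In $\mathcal G_n$ it is $\exp\{-nR^2\lambda_j/(8\sigma^2)\}$. The difference stays away from zero. Affinities do not decrease under Markov kernels and are uniformly continuous in total variation. Hence $\Delta(\mathcal E_{n,p},\mathcal G_n)$ does not tend to zero.

### 6.8. Proof of Theorem 5

(a) If $\mathcal K$ is the kernel, then $\Phi=\mathcal K(X,\cdot)$. The map $y\mapsto\mathcal K(y,\cdot)$ is continuous into $H$, so its range is compact. Theorem 3(b) applies.

(b) The norm $\|\cdot\|_\Gamma$ is equivalent to the $L^2$ norm. We use two standard facts about Sobolev spaces (see Triebel [23]). First, the eigenvalues of the form $\|\cdot\|_\Gamma^2$ on $H$ satisfy $\mu_j\asymp j^{-2s/d}$. Second, for $s>d/2$,
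$$\|u\|_\infty\le C\|u\|_\Gamma^{1-d/(2s)}\|u\|_H^{d/(2s)} .$$

Let $s\le d/2$. The system $(\mu_j^{-1/2}e_j)_{j\le k}$ has cost at most $t=Ck^2$. By (2.3), $\ell(U,t)\ge c$ for all $k$, so condition (ii) of Theorem 1 fails.

Let $s>d/2$. Point evaluations are then uniformly bounded on $H$, so the setting of Section 3.2 applies. Every $u$ in the span of $e_1,\dots,e_J$ satisfies $\|u\|_H\le\mu_J^{-1/2}\|u\|_\Gamma$, and hence $\|u\|_\infty^2\le CJ\|u\|_\Gamma^2$. Since $K_J$ is the supremum of $u(X)^2$ over such $u$ with $\|u\|_\Gamma=1$, we get $K_J\le CJ$. Thus (A.2) holds, and Theorem 4 applies with $\gamma=2s/d$.
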